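\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathop{}\!\mathrm d}

\title[A short proof of uniqueness in the Kyle model]
{Uniqueness in the one-period Kyle model\\ has a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take independent standard normal variables $V$ and $U$, and Borel
functions $\phi$ and $P$ such that $P(Y)=\E[V\mid Y]$, where
$Y=\phi(V)+U$. Monteiro and Tourky (2026) showed that if $\phi(v)$
maximises $x\mapsto\E[(v-P(x+U))x]$ for each $v$, then $\phi$ is the
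identity. Equivalently, the one-period Gaussian model of Kyle (1985)
has no equilibrium other than the affine one.

We give a short, self-contained proof. In equilibrium, the insider's
mean profit and her mean price impact are both at most $1/2$. A change
of variables and the inequality $\log t\leq t-1$ then force her value
function to be $v^2/2$, and her strategy is its derivative. The same
argument applies when orders are optimal only for almost every $v$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

In the single auction of \citet{Kyle85}, the value $V$ of an asset and
the order $U$ of noise traders are independent, with
\[
  V\sim\mathcal N(\mu,\tau^2),\qquad
  U\sim\mathcal N(0,\sigma^2),\qquad \tau,\sigma>0\,.
\]
An insider who knows $V$, but not $U$, orders $\phi(V)$. Market makers
see only the sum $Y=\phi(V)+U$ and trade at the price $P(Y)$. The
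\emph{strategy} $\phi$ and the \emph{pricing rule} $P$ may be any
Borel functions from $\R$ to $\R$. They form an \emph{equilibrium}
when they meet two requirements.
\begin{enumerate}
  \item \emph{Profit maximisation.} Whatever the value $v\in\R$, the
        order $x=\phi(v)$ maximises $\E[(v-P(x+U))x]$ over $x\in\R$.
  \item \emph{Market efficiency.} With probability one,
        $P(Y)=\E[V\mid Y]$.
\end{enumerate}

Kyle found the affine solution
\begin{align}
  \phi(v)&=\frac{\sigma}{\tau}(v-\mu)
    &&\text{for all }v\in\R\,, \label{eq:strategy}\\
  P(Y)&=\mu+\frac{\tau}{2\sigma}Y
    &&\text{almost surely}\,. \label{eq:price}
\end{align}
\citet{MT26} recently showed that there is no other, and our purpose
is to simplify the proof of their result.\footnote{Their Appendix~B
treats profit maximisation at almost every $v$, in which case
\eqref{eq:strategy} holds almost everywhere. That extension is
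contained in Theorem~\ref{thm:rigidity} below.}

\begin{theorem}[Monteiro and Tourky]
\label{thm:kyle}
The equilibria are precisely the pairs $(\phi,P)$ that satisfy
\eqref{eq:strategy} and \eqref{eq:price}.
\end{theorem}

Uniqueness had been obtained earlier in variants of the model: by
\citet{RV94} for an insider who also sees $U$, and by \citet{Back92}
for a class of pricing rules in continuous time. For the model above,
\citet*{BKL12} and \citet*{MMT17} used complex analysis and imposed
regularity conditions on the strategy.

The only proof we know for arbitrary Borel strategies is that of
\citet{MT26}. It centres on the expected loss $\Gamma$ of the noise
traders. In standard units, they show that $|\Gamma|\leq1/2$ and
classify the strategies that give equality. They identify $\Gamma$
with the insider's mean profit by resampling $V$ given $Y$. They then
prove that prices are strictly increasing, and obtain $\Gamma\geq1/2$
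by applying the variance bound of \citet{Cacoullos82} to truncations
of a signed square root of the value function. We retain their bound
$\Gamma\leq1/2$, their two interpretations of $\Gamma$, and their form
of the first-order condition.

Our argument has three steps. Write $W(v)$ for the insider's maximal
expected profit at the value $v$, and $q(v)$ for her \emph{price
impact}, the slope of the expected price at the order $\phi(v)$.
\begin{enumerate}[label=\roman*.]
  \item \emph{A pointwise relation.} Optimality makes $W$ convex, with
        $W'=\phi$ and $W=(W')^2q$ almost everywhere.
  \item \emph{Two upper bounds.} Market efficiency gives
        $\E[W(V)]=\E[q(V)]\leq1/2$. The equality follows by testing
        the pricing error against a truncation of $Y$.
  \item \emph{Identification of the value function.} The only convex
        function compatible with (i) and (ii) is $v^2/2$. This follows
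        from one substitution and $\log t\leq t-1$.
\end{enumerate}
The main simplification is the third step, which determines $W$, and
so $\phi$, outright. It replaces the variance bound, the
classification of extremal strategies, and the subsequent calculation
of the intercept. The second step replaces the resampling
construction. We never need to prove that prices are monotone.

Section~\ref{sec:prelim} states two routine lemmas, which cover
step~(i) and are proved in Appendix~\ref{app:proofs}.
Sections~\ref{sec:bounds} and~\ref{sec:quadratic} carry out steps~(ii)
and~(iii), and Section~\ref{sec:rigidity} deduces
Theorem~\ref{thm:kyle}. No result of the papers just mentioned is
assumed.

\section{Preliminaries}
\label{sec:prelim}

Until the proof of Theorem~\ref{thm:kyle}, we take $\mu=0$ and
$\tau=\sigma=1$. We fix a Borel strategy $\phi$ and any Borel pricing
rule $P$ that satisfies market efficiency, and put
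\[
  X:=\phi(V),\qquad Y:=X+U\,.
\]
No moment of $X$ is assumed finite. The price $P(Y)$ is square
integrable, being a conditional expectation of $V$.

We use two textbook facts. First, a convex function $\R\to\R$ is
locally Lipschitz and almost everywhere differentiable, and the line
splits into at most two intervals on each of which it is monotone
\citep{Rockafellar70}. Second, if $f$ is monotone and locally
Lipschitz on an interval $I$, and $g\geq0$ is Borel, then the
substitution rule
\begin{equation}
  \int_I g(f(v))\,|f'(v)|\dd v=\int_{f(I)}g(w)\dd w
  \label{eq:substitution}
\end{equation}
holds \citep[Chapter~7]{Rudin87}.

\subsection{The expected price and its slope}

The following regularity goes back to \citet{MMT17}; see also
\citep[Section~2.3]{MT26}. We derive it from a linear bound on $P$.
The use of Jensen's inequality to obtain such a bound is familiar from
empirical Bayes estimation, as in \citet{JZ09}.

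\begin{lemma}
\label{lem:price}
The expected price $F(x):=\E[P(x+U)]$ is finite and differentiable on
$\R$. Almost surely,
\begin{equation}
  \E[P(Y)\mid V]=F(X),\qquad \E[UP(Y)\mid V]=F'(X)\,.
  \label{eq:conditional}
\end{equation}
\end{lemma}

\subsection{The value function}

By Lemma~\ref{lem:price}, the order $x$ earns $x(v-F(x))$ in
expectation when the value is $v$. Set
\[
  W(v):=\sup_{x\in\R}x\bigl(v-F(x)\bigr)\geq0,\qquad
  q(v):=F'(\phi(v))\,,
\]
and let $A$ be the set of values $v$ at which $x=\phi(v)$ attains the
supremum. The next lemma combines the envelope theorem with the
first-order condition, written as in \citep[Section~2.4]{MT26}.

\begin{lemma}
\label{lem:value}
Suppose that $\R\setminus A$ is Lebesgue-null. Then $W$ is finite and
convex, and $\phi(v)=W'(v)$ at each $v\in A$ where the derivative
exists. Moreover,
\begin{equation}
  0<W(v)=W'(v)^2q(v)\qquad\text{for almost every }v\in\R\,.
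  \label{eq:relation}
\end{equation}
\end{lemma}

\section{Upper bounds on price impact and insider profit}
\label{sec:bounds}

The noise traders lose on average
\[
  \Gamma:=\E\bigl[U(P(Y)-V)\bigr]=\E[UP(Y)]\,.
\]
Part~(a) below, with its proof, is taken from
\citep[Sections~3--4]{MT26}. Part~(b) is the accounting identity of
\citep[Section~5]{MT26}, with a different proof that does not require
$\phi$ to be monotone.

\begin{proposition}[Impact and profit]
\label{prop:bounds}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
  \item The variable $q(V)$ is integrable, and
        $\E[q(V)]=\Gamma\leq1/2$.
  \item If $X(V-F(X))\geq0$ almost surely, then
        $\E[X(V-F(X))]=\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $UP(Y)$ is integrable, \eqref{eq:conditional} shows that
$q(V)=F'(X)$ is integrable with mean $\Gamma$. Market efficiency gives
$\E[VP(Y)]=\E[P(Y)^2]$, and hence $\E[(2P(Y)-V)^2]=\E[V^2]=1$. By
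Cauchy--Schwarz,
\[
  2\Gamma=\E\bigl[U(2P(Y)-V)\bigr]\leq1\,.
\]

(b) Let $T_n(t):=\max\{-n,\min\{t,n\}\}$. Market efficiency gives
$\E[T_n(Y)(V-P(Y))]=0$. Using \eqref{eq:conditional} first and this
orthogonality second, we get
\begin{align*}
  \E\bigl[T_n(X)(V-F(X))\bigr]
   &=\E\bigl[T_n(X)(V-P(Y))\bigr]\\
   &=\E\bigl[(T_n(Y)-T_n(X))(P(Y)-V)\bigr]\,.
\end{align*}
Let $n\to\infty$. The integrand on the left is nonnegative and
increases to $X(V-F(X))$. On the right, $T_n(Y)-T_n(X)$ tends to $U$
and is at most $|U|$ in absolute value, so the integrand is dominated
by $|U(P(Y)-V)|\in L^1$. Monotone and dominated convergence give the
claim.
\end{proof}

\section{A characterisation of the quadratic}
\label{sec:quadratic}

The next proposition concerns arbitrary functions $W$ and $q$. Its
proof adapts the standard proof of Gibbs' inequality \citep{CT06}; a
change of variables is combined with $\log t\leq t-1$ in a similar way
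by \citet{Talagrand96}. The factor $|W'|/\sqrt{2W}$ that appears in it
is the slope of the signed square root considered in
\citep[Section~6]{MT26}.

\begin{proposition}[Quadratic value function]
\label{prop:quadratic}
Let $V$ be standard normal. Suppose that a convex function
$W\colon\R\to[0,\infty)$ and a Borel function $q\colon\R\to\R$ satisfy
\eqref{eq:relation}, and that
\[
  \E[W(V)]\leq\tfrac12,\qquad \E[q(V)]\leq\tfrac12\,.
\]
Then $W(v)=v^2/2$ for all $v\in\R$.
\end{proposition}

\begin{proof}
By \eqref{eq:relation}, $q>0$ and $1/\sqrt{2q}=|W'|/\sqrt{2W}$ almost
everywhere. Define the almost surely positive random variable
\[
  L:=\frac{\exp\bigl(V^2/2-W(V)\bigr)}{\sqrt{2q(V)}}\,.
\]
The function $W$ is monotone on each of at most two intervals that
cover $\R$. Substituting $w=W(v)$ on each of them by
\eqref{eq:substitution}, we find
\[
  \E[L]
  =\frac1{\sqrt{2\pi}}\int_\R
     \frac{e^{-W(v)}}{\sqrt{2W(v)}}\,|W'(v)|\dd v
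  \leq\frac2{\sqrt{2\pi}}\int_0^\infty\frac{e^{-w}}{\sqrt{2w}}\dd w
  =1\,.
\]
Now apply $\log t\leq t-1$ at $t=L$ and at $t=2q(V)$. Almost surely,
\begin{equation}
  \frac{V^2}{2}-W(V)
  =\log L+\frac12\log\bigl(2q(V)\bigr)
  \leq(L-1)+\Bigl(q(V)-\frac12\Bigr)\,.
  \label{eq:key}
\end{equation}
Both ends of \eqref{eq:key} are integrable. The left end has mean at
least zero and the right end has mean at most zero, so they are almost
surely equal. Since $\log t=t-1$ only at $t=1$, it follows that
$L=2q(V)=1$ almost surely, and \eqref{eq:key} becomes $W(V)=V^2/2$.
The conclusion follows because $W$ is continuous and $V$ has full
support.
\end{proof}

\section{Rigidity and the uniqueness theorem}
\label{sec:rigidity}

We return to the pair $(\phi,P)$ fixed in Section~\ref{sec:prelim}.

\begin{theorem}[Rigidity]
\label{thm:rigidity}
If the order $\phi(v)$ is optimal for almost every $v\in\R$, then
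$\phi(v)=v$ at every $v$ for which it is optimal.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:value}, $W$ is finite and convex and satisfies
\eqref{eq:relation}. Since $V\in A$ almost surely, we have
$X(V-F(X))=W(V)\geq0$ almost surely. Proposition~\ref{prop:bounds}
therefore gives
\[
  \E[W(V)]=\E[q(V)]=\Gamma\leq\tfrac12\,.
\]
By Proposition~\ref{prop:quadratic}, $W(v)=v^2/2$ for all $v$. This
function is differentiable everywhere, so Lemma~\ref{lem:value} yields
$\phi(v)=W'(v)=v$ for all $v\in A$.
\end{proof}

It remains to restore the units and to check Kyle's solution.

\begin{proof}[Proof of Theorem~\ref{thm:kyle}]
Measure values and prices from $\mu$ in units of $\tau$, and orders in
units of $\sigma$. Thus $V$ and $U$ become $(V-\mu)/\tau$ and
$U/\sigma$, while $\phi$ and $P$ become
\[
  v\mapsto\frac{\phi(\mu+\tau v)}{\sigma},\qquad
  y\mapsto\frac{P(\sigma y)-\mu}{\tau}\,.
\]
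This divides every profit by $\sigma\tau$ and leaves market efficiency
unchanged. It turns \eqref{eq:strategy} and \eqref{eq:price} into
$\phi(v)=v$ and $P(Y)=Y/2$. We may therefore assume that $\mu=0$ and
$\tau=\sigma=1$.

In an equilibrium, Theorem~\ref{thm:rigidity} gives $\phi(v)=v$ for
all $v$, and then $P(Y)=\E[V\mid V+U]=Y/2$ almost surely.

Conversely, let $\phi$ be the identity and let $P(Y)=Y/2$ almost
surely. Market efficiency holds by the same regression formula. As $Y$
has a positive density, $P(y)=y/2$ for almost every $y$. The order $x$
thus earns $x(v-x/2)$ in expectation, which is largest at $x=v$.
\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{lem:price} and~\ref{lem:value}}
\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:price}]
Let $\varrho$ be the standard normal density. The pair $(V,Y)$ has the
positive density $\varrho(v)\varrho(y-\phi(v))$, so Bayes' formula
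gives
\[
  P(y)=\frac{\E\bigl[Ve^{-(y-X)^2/2}\bigr]}
            {\E\bigl[e^{-(y-X)^2/2}\bigr]}
  \qquad\text{for Lebesgue-almost every }y\,.
\]
For such $y$, apply Jensen's inequality to this weighted mean of $V$.
Since $e^{-y^2-X^2}\leq e^{-(y-X)^2/2}\leq1$, we obtain
\[
  e^{P(y)^2/4}
  \leq\frac{\E\bigl[e^{V^2/4}e^{-(y-X)^2/2}\bigr]}
           {\E\bigl[e^{-(y-X)^2/2}\bigr]}
  \leq\frac{\E\bigl[e^{V^2/4}\bigr]}{\E\bigl[e^{-X^2}\bigr]}\,e^{y^2}\,.
\]
The last ratio is a finite constant. Hence $|P(y)|\leq C+2|y|$ almost
everywhere, for some $C<\infty$. For $|x|\leq r$ we also have
$\varrho(y-x)\leq e^{r|y|}\varrho(y)$. Consequently
$F(x)=\int_\R P(y)\varrho(y-x)\dd y$ converges absolutely and, by
dominated convergence, can be differentiated under the integral sign:
\[
  F'(x)=\int_\R P(y)(y-x)\varrho(y-x)\dd y=\E[UP(x+U)]\,.
\]
The identities \eqref{eq:conditional} follow because $X$ is a function
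of $V$, the noise $U$ is independent of $V$, and $P(Y)$ and $UP(Y)$
are integrable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:value}]
As a supremum of affine functions, $W$ is convex. It is finite on $A$,
hence between any two points of $A$, hence on $\R$. For $v\in A$, the
function
\[
  w\longmapsto W(w)-\phi(v)\bigl(w-F(\phi(v))\bigr)
\]
is nonnegative and vanishes at $w=v$. So $W'(v)=\phi(v)$ if $W'(v)$
exists, and in particular $W'=\phi$ almost everywhere.

The profit $x(v-F(x))$ has derivative $v-F(x)-xF'(x)$ in $x$. For
$v\in A$ this vanishes at $x=\phi(v)$, which gives
\[
  W(v)=\phi(v)\bigl(v-F(\phi(v))\bigr)=\phi(v)^2q(v)\,.
\]
At $x=0$ the profit is zero and its derivative is $v-F(0)$. Thus
$W(v)>0$ whenever $v\neq F(0)$, and \eqref{eq:relation} follows.
\end{proof}

\end{document}
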